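# A short proof of the Liu–Wei theorem on the elliptic sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wei proved that the finite Morse index solutions of $\Delta u=\sin u$, $0<u<2\pi$, in the plane are Hirota's multi-solitons, that these are nondegenerate, and that the $n$-soliton has index $n(n-1)/2$. We give a short, self-contained proof of all three statements. It needs no a priori information about ends, no scattering theory, no Bäcklund transformations and no gluing.

## 1. Introduction

We identify $\mathbb R^2$ with $\mathbb C$ and study
$$\Delta u=\sin u,\qquad 0<u<2\pi. \tag{1}$$
Equivalently, $v=u-\pi$ solves $-\Delta v=\sin v$ with $|v|<\pi$. Put
$$L=-\Delta+\cos u,\qquad Q(\varphi)=\int|\nabla\varphi|^2+\varphi^2\cos u.$$
A *Jacobi field* is a solution of $L\varphi=0$. The *Morse index* is the supremum of the dimensions of subspaces of $C_c^\infty$ on which $Q$ is negative definite. It equals the dimension of the negative spectral subspace of $L$.

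Let $n\ge1$, let $k_1,\dots,k_n$ be unit complex numbers with distinct squares, and let $d_1,\dots,d_n>0$. For $S\subset\{1,\dots,n\}$ set
$$e_j=d_je^{\operatorname{Re}(k_jz)},\qquad \alpha_{jl}=-\Big(\frac{k_j-k_l}{k_j+k_l}\Big)^2>0,\qquad e_S=\prod_{j\in S}e_j\prod_{\substack{j,l\in S\\ j<l}}\alpha_{jl}.$$
Hirota's solutions [Hi], in their elliptic form, are
$$U_n=4\arctan\frac gf,\qquad f=\sum_{|S|\text{ even}}e_S,\qquad g=\sum_{|S|\text{ odd}}e_S .$$
In the notation of the preprint [LW], $k_j=p_j+iq_j$ and $d_j=e^{-\eta_j^0}$.

**Theorem.**

- **(A)** Every solution of (1) with finite Morse index is one of the $U_n$.
- **(B)** The bounded Jacobi fields of $U_n$ are exactly the linear combinations of the $n$ functions $\partial U_n/\partial d_j$. The Jacobi fields of polynomial growth are spanned by these and the $n$ functions $\partial U_n/\partial(\arg k_j)$.
- **(C)** $U_n$ has Morse index $n(n-1)/2$.

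### Previous work

Apart from the second sentence of (B), which is a by-product of our argument, this is the theorem of Liu and Wei [LW]. Their published paper has 78 pages. The proof set out in their preprint runs as follows.

- For (A), it uses the deep theorem of Wang and Wei [WW] that finite index implies finitely many ends, and then inverse scattering.
- For (B), it uses a chain of linearized Bäcklund transformations through singular solutions.
- For (C), it deforms to solutions obtained by gluing [KLPW], and uses the index of four-ended solutions [GLW].

Chodosh and Mantoulidis [CM], following the ideas of Liu and Wei, gave a complete proof of one consequence: the blow-down is a union of lines. For general double-well potentials, Mantoulidis [M] proved that a $2n$-ended solution has index at least $n-1$. I know of no other proof of the full theorem.

### What is new

The contribution is the proof, which uses none of the results just listed.

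- For (A), finite index makes the space of bounded Jacobi fields finite-dimensional. This forces a formal solution of the Lax pair to be rational in the spectral parameter. The inequality $\sin(u/2)>0$ then yields Hirota's formula.
- For (B), we apply Liouville's theorem in the spectral parameter.
- For (C), we embed $L$ in a monotone family of systems indexed by an angle $\beta$. Kernels occur exactly when $\beta$ is an angle between two of the lines $\operatorname{Re}(k_jz)=0$. The index therefore counts pairs of lines.

Several ideas are borrowed. Deducing finite type from a linear relation among Jacobi fields is due to Pinkall and Sterling [PS]; see [HKS] for bounded Jacobi fields on cylinders. Describing solitons by polynomial interpolation is the method of Krichever and Date [D]. Lemma 3 uses the quotient argument of Berestycki–Caffarelli–Nirenberg and Ghoussoub–Gui [GG]. Closed forms depending on a spectral parameter are familiar from Fokas's method. Proposition 6 is a Birman–Schwinger argument.

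We use textbook spectral and elliptic theory. In particular, all derivatives of a solution of (1) are bounded, and solutions and their Jacobi fields are real analytic. We also use the following classical fact [FS, Theorem 1]: for smooth $V$, the operator $-\Delta+V$ is nonnegative on $C_c^\infty(\mathbb R^2)$ if and only if $(-\Delta+V)h=0$ has a positive solution on $\mathbb R^2$.

## 2. The Lax pair

Write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $\theta=u/2\in(0,\pi)$. Let
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad A_0=\tfrac i2(\partial\theta)\sigma,\quad A_1=\frac14\begin{pmatrix}0&e^{-i\theta}\\e^{i\theta}&0\end{pmatrix}.$$
Let $B_0,B_1$ be the entrywise conjugates of $A_0,A_1$. For $\lambda\in\mathbb C\setminus\{0\}$, a *$\lambda$-solution* is a map $\psi:\mathbb C\to\mathbb C^2$ with
$$\partial\psi=A(\lambda)\psi,\quad \bar\partial\psi=B(\lambda)\psi,\qquad A=A_0+\lambda A_1,\quad B=B_0+\lambda^{-1}B_1 .$$
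Direct computation gives
$$\bar\partial A_1=[B_0,A_1],\qquad \partial B_1=[A_0,B_1],\qquad \bar\partial A-\partial B+[A,B]=\tfrac i8(\Delta u-\sin u)\sigma. \tag{2}$$
So if $u$ solves (1), each value at $z=0$ determines a unique $\lambda$-solution, which is holomorphic in $\lambda$. Since $A$ and $B$ are traceless, the determinant of two $\lambda$-solutions is constant.

If $\psi$ is a $\lambda$-solution, then $\sigma\psi$ is a $(-\lambda)$-solution and $\bar\psi$ is a $(1/\bar\lambda)$-solution. We write
$$F^-(\lambda)=F(-\lambda),\qquad \psi^\sharp=\sigma\psi^-,\qquad E=E(z,\lambda)=\tfrac14(\lambda z+\lambda^{-1}\bar z).$$

**Products of solutions.** Fix $q=e^{i\beta}$ with $\beta$ real. On matrix functions define
$$D=\partial-[A_0,\cdot\,],\quad \bar D=\bar\partial-[B_0,\cdot\,],\quad \mathfrak aZ=qA_1Z-ZA_1,\quad \mathfrak bZ=q^{-1}B_1Z-ZB_1 .$$
If $\chi$ is a $q\lambda$-solution and $\psi$ is a $\lambda$-solution, then $Z=\chi\psi^TJ$ satisfies
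$$DZ=\lambda\,\mathfrak aZ,\qquad \bar DZ=\lambda^{-1}\mathfrak bZ. \tag{3}$$

The operators $D,\bar D$ preserve the diagonal and the off-diagonal matrices, while $\mathfrak a,\mathfrak b$ interchange them. By (2), $\bar D\mathfrak a=\mathfrak a\bar D$. On diagonal matrices we have $D=\partial$, $\bar D=\bar\partial$ and $\mathfrak{ab}=\mathfrak{ba}$. Hence the diagonal part $G=\operatorname{diag}(G_1,G_2)$ of any solution of (3) satisfies $\partial\bar\partial G=\mathfrak{ba}G$. Written out, this is
$$\begin{aligned}2\Delta G_1&=G_1\cos u-G_2\cos(u-\beta),\\ 2\Delta G_2&=G_2\cos u-G_1\cos(u+\beta).\end{aligned} \tag{4}$$
For $\beta=0$ and $G=\varphi\sigma$, it reads $L\varphi=0$. In particular, $\psi_1\psi_2$ is a Jacobi field for every $\lambda$-solution $\psi$.

## 3. The explicit solutions

For the moment allow the $d_j$ to be any nonzero real numbers. Put
$$\tau=f+ig,\qquad \gamma_j=\prod_{l\ne j}\frac{k_l-k_j}{k_l+k_j},\qquad c_j=i\gamma_jd_j,$$
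$$p_\pm(z,\lambda)=\sum_S(\pm i)^{|S|^2}e_S\prod_{j\in S}(\lambda-k_j)\prod_{j\notin S}(\lambda+k_j).$$
For $j\notin S$, compare the term $S\cup\{j\}$ at $\lambda=-k_j$ with the term $S$ at $\lambda=k_j$. Their ratio is $\mp i\gamma_je_j$, and all other terms vanish at these points. So
$$p_\pm(-k_j)=\mp i\gamma_je_j\,p_\pm(k_j). \tag{5}$$

Where $\tau\neq0$, define
$$P=|\tau|^{-1}(p_-,p_+)^T,\qquad \Psi=e^EP.$$
With $\kappa=\prod k_j$ we have
$$P=\frac{\kappa}{|\tau|}\binom{\tau}{\bar\tau}+\dots+\frac{\lambda^n}{|\tau|}\binom{\bar\tau}{\tau},\qquad \Psi^\sharp(k_j)=c_j\Psi(k_j). \tag{6}$$
The polynomial $\det(\Psi,\Psi^\sharp)$ has degree $2n$ and vanishes at each $\pm k_j$. Its value at $0$ gives
$$W(\lambda):=\det(\Psi,\Psi^\sharp)=-2\prod_j(k_j^2-\lambda^2). \tag{7}$$

**Lemma 1.** Fix $z$ with $\tau(z)\ne0$. Let $\xi=e^E\Xi$, where $\Xi$ is a $\mathbb C^2$-valued polynomial in $\lambda$ of degree at most $n$. Suppose $\xi^\sharp(k_j)=c_j\xi(k_j)$ for all $j$. Then $\xi=\Lambda\Psi$ with $\Lambda$ diagonal and independent of $\lambda$. In particular, $\xi=0$ if $\Xi(0)=0$ or if $\deg\Xi<n$.

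*Proof.* The component $p=\Xi_2$ satisfies the same conditions (5) as $p_+$. After subtracting a multiple of $p_+$, we may assume $p(0)=0$. The polynomials
$$p\,p_+^--p^-p_+\qquad\text{and}\qquad p\,p_-^-+p^-p_-$$
have degree at most $2n$ and vanish at $0,\pm k_1,\dots,\pm k_n$. So both are zero. This is a linear system for $(p,p^-)$ with determinant $-|\tau|^2W\not\equiv0$, and hence $p=0$. The first component is treated in the same way. ∎

**Lemma 2.** Let all $d_j>0$. Then $u=U_n$ solves (1), and $\Psi(\cdot,\lambda)$ is a nonzero $\lambda$-solution for every $\lambda\neq 0$. The coefficients of $P$ are bounded, and
$$|\Psi(z,\pm k_j)|\le Ce^{-|\operatorname{Re}(k_jz)|/2}. \tag{8}$$

*Proof.* Here $\tau/|\tau|=e^{i\theta/2}$. Both $\partial\Psi-A\Psi$ and $\bar\partial\Psi-B\Psi$ satisfy the conditions at the $k_j$ in Lemma 1. By (6), the coefficients of $\lambda^{n+1}$ and $\lambda^0$ in $e^{-E}(\partial\Psi-A\Psi)$ vanish. So do the coefficients of $\lambda^{-1}$ and $\lambda^n$ in $e^{-E}(\bar\partial\Psi-B\Psi)$. By Lemma 1, both expressions are zero.

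For generic $\lambda$ we thus have two independent solutions $\Psi,\Psi^\sharp$, and (2) gives (1). If $\Psi$ vanished at some $(z,\lambda)$, then $\lambda=\pm k_j$ by (7). Then $\Psi^\sharp$ would vanish there too, and $W$ would have a double zero.

The coefficients of $P$ are bounded because $0<e_S\le|\tau|$. This bound and $|\Psi(-k_j)|=|c_j||\Psi(k_j)|$ give (8). ∎

**Asymptotics.** Consider the ray $z=is\bar k_j$, $s\to+\infty$. On it $e_j=d_j$, while every other $|e_l|$ grows or decays exponentially. Let $S$ be the set of $l$ for which it grows. The terms $e_S$ and $e_{S\cup\{j\}}$ dominate all others exponentially. So for any nonzero real $d_1,\dots,d_n$,
$$\frac gf=\Big(e_j\prod_{l\in S}\alpha_{jl}\Big)^{\pm1}(1+o(1)). \tag{9}$$
The derivatives of the error term with respect to the parameters, taken at fixed $z$, also tend to zero along the ray.

## 4. Classification: proof of (A)

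Throughout this section, $u$ is a solution of (1) with finite Morse index.

**Lemma 3.** The bounded Jacobi fields form a finite-dimensional space. Moreover, there are points $z_i$ such that $u(\cdot+z_i)$ converges in $C^\infty_{\rm loc}$ to $0$ or to $2\pi$.

*Proof.* Let $\varphi_1,\dots,\varphi_m\in C_c^\infty$ be a $(-Q)$-orthonormal basis of a maximal negative subspace. Then $Q\ge0$ on its $Q$-orthogonal complement. So for all $\varphi\in C_c^\infty$,
$$Q(\varphi)\ge-\sum_j\Big(\int\varphi L\varphi_j\Big)^2\ge-\int\omega\varphi^2$$
with a fixed $0\le\omega\in C_c^\infty$. Hence $(L+\omega)h=0$ has a positive solution $h$.

For a bounded real Jacobi field $\varphi$ and a cutoff $\eta$, integration by parts gives
$$\int h^2|\nabla(\eta\varphi/h)|^2=Q(\eta\varphi)+\int\omega\eta^2\varphi^2=\int\varphi^2|\nabla\eta|^2+\int\omega\eta^2\varphi^2 .$$
Logarithmic cutoffs satisfy $\eta\to1$ and $\int|\nabla\eta|^2\to0$. Therefore
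$$\int_{\mathbb R^2}h^2|\nabla(\varphi/h)|^2\le\int\omega\varphi^2. \tag{10}$$
Fix a disc containing the support of $\omega$. By (10), restriction to this disc is injective on bounded Jacobi fields, and their $H^1$ norm on the disc is bounded by a multiple of their $L^2$ norm there. Rellich's theorem gives the first claim.

Next, translate along any sequence tending to infinity. By elliptic estimates and Harnack's inequality, a subsequence of the translates of $u$ and of the normalized translates of $h$ converges. The limits $u_\infty$ and $h_\infty>0$ satisfy $\Delta h_\infty=h_\infty\cos u_\infty$.

The left side of (10) is finite for $\varphi=u_x,u_y$, and its integrand does not change when $h$ is multiplied by a constant. So $\nabla u_\infty/h_\infty$ is a constant vector.

- If this vector is zero, then $u_\infty$ is constant. It is not $\pi$, because $-\Delta-1$ is not a nonnegative operator.
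- Otherwise $u_\infty$ is a strictly monotone function of one variable. Its two limits are distinct zeros of the sine in $[0,2\pi]$.

In both cases there are points $z_i$ with $u(z_i)\to0$ or $u(z_i)\to2\pi$. By the strong maximum principle, any subsequential limit of $u(\cdot+z_i)$ is constant. ∎

### Step 1. A formal solution

The line spanned by $(w,1)^T$, where $w=e^{i\theta}v$, is invariant under $\partial-A$ and $\bar\partial-B$ exactly when
$$v^2=1-4\lambda(\bar\partial v+iv\,\bar\partial u),\qquad \partial v=\tfrac\lambda4(e^{-iu}-e^{iu}v^2).$$
The first equation determines recursively a formal series $v=1+\sum_{m\ge1}v_m\lambda^m$. Each $v_m$ is a polynomial without constant term in $\bar\partial u,\bar\partial^2u,\dots$.

Let $\delta$ be the left side minus the right side of the second equation. Differentiating and using (1) gives
$$v\delta=-2\lambda(\bar\partial\delta+i\delta\,\bar\partial u).$$
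So $\delta=0$, order by order.

Let $N$ be the matrix with eigenvectors $(w,1)^T$ and $\sigma(w^-,1)^T$ and eigenvalues $1$ and $-1$:
$$N=\frac1{w+w^-}\begin{pmatrix}w-w^-&2ww^-\\2&w^--w\end{pmatrix}=\sum_{m\ge0}N_m\lambda^m .$$
Both eigenlines are invariant, so $N$ solves (3) with $q=1$. That is,
$$\partial N=[A,N],\qquad\bar\partial N=[B,N]. \tag{11}$$
The coefficients $N_m$ are bounded. For odd $m$, the matrix $N_m$ is diagonal, so by (4) it is a bounded Jacobi field times $\sigma$. Along $z_i$ we have $N_m\to0$ for $m\ge1$, and $N_0\to\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

### Step 2. The formal solution is rational

We use the following observation twice.

> A traceless formal solution $Y=\sum_{m\ge l}Y_m\lambda^m$ of (11), with $l\in\mathbb Z$, is zero if all its coefficients tend to $0$ along $z_i$.

Indeed, $\det Y$ is independent of $z$, so it vanishes. In particular $\det Y_l=0$. The lowest term of the second equation in (11) is $[B_1,Y_l]=0$, so $Y_l$ is pointwise a multiple of the invertible matrix $B_1$. Thus $Y_l=0$, and we continue by induction.

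By Lemma 3, the coefficients $N_1,N_3,N_5,\dots$ are linearly dependent over $\mathbb C$. So there are an odd $m$ and an even polynomial $\rho(\lambda)$, with $\rho(0)=1$ and $\deg\rho<m$, such that the coefficient of $\lambda^m$ in $\rho N$ vanishes.

Each equation in (11) couples only two consecutive coefficients. Hence the part of $\rho N$ of order greater than $m$ is itself a solution. Its coefficients tend to $0$ along $z_i$, so it is zero. Thus **$\rho N$ is a polynomial in $\lambda$ with bounded coefficients**, and $w=(1+N_{11})/N_{21}$ is rational in $\lambda$.

The rational function $\overline{N(z,1/\bar\lambda)}$ also solves (11), and its Laurent coefficients at $0$ have the same limits along $z_i$ as those of $N$. By the observation, it equals $N$. Consequently
$$w(z,1/\bar\lambda)=\overline{w(z,\lambda)},\qquad w=\begin{cases}e^{i\theta}+O(\lambda),&\lambda\to0,\\ e^{-i\theta}+O(1/\lambda),&\lambda\to\infty,\end{cases} \tag{12}$$
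uniformly in $z$.

### Step 3. A polynomial solution of the Lax pair

Write $w_0=w(0,\cdot)=r_1/r_2$ with $r_1,r_2$ coprime polynomials. By (12) they have the same degree $n$, and $n\ge1$ because $e^{i\theta}\ne e^{-i\theta}$. Let $\psi$ be the $\lambda$-solution with $\psi(0,\lambda)=r(\lambda)=(r_1,r_2)^T$, and put $R=e^{-E}\psi$.

Let $|\lambda|$ be small or large. Then $N\psi-\psi$ is a $\lambda$-solution vanishing at $z=0$, so $R_1=wR_2$. The Lax pair now gives
$$\partial R_2=\Big(\frac\lambda4(e^{i\theta}w-1)-\frac i2\partial\theta\Big)R_2,\qquad \bar\partial R_2=\Big(\frac{e^{-i\theta}w-1}{4\lambda}+\frac i2\bar\partial\theta\Big)R_2 .$$
By (12), both brackets are bounded uniformly in $z$ and in such $\lambda$. So for fixed $z$, the holomorphic function $R(z,\cdot)$ is bounded near $0$ and is $O(\lambda^n)$ at infinity. It is therefore a polynomial of degree at most $n$.

The Wronskian
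$$W_0=\det(\psi,\psi^\sharp)=-R_2R_2^-(w+w^-)=-R_1R_1^-\Big(\frac1w+\frac1{w^-}\Big) \tag{13}$$
is independent of $z$, and is an even polynomial of degree $2n$. By (12) and (13), the products $R_1R_1^-$ and $R_2R_2^-$ are bounded for $z\in\mathbb C$ and $|\lambda|\le\varepsilon$, for some $\varepsilon>0$. On polynomials of degree at most $n$, homogeneity and compactness give $\sup_{|\lambda|\le\varepsilon}|pp^-|\ge c\|p\|^2$. Hence **the coefficients of $R$ are bounded in $z$**.

### Step 4. The zeros of $W_0$ are simple and lie on the unit circle

Let $0<|\lambda|<1$. Along the line $z=s\bar\lambda/|\lambda|$ the Lax pair reads
$$\frac{d\psi}{ds}=\begin{pmatrix}\mu&b\\\bar b&-\mu\end{pmatrix}\psi,\qquad \mu\text{ real},\quad b=\tfrac14\big(|\lambda|e^{-i\theta}+|\lambda|^{-1}e^{i\theta}\big).$$
Therefore
$$\frac d{ds}\operatorname{Im}(\psi_1\bar\psi_2)=\tfrac14\big(|\lambda|^{-1}-|\lambda|\big)\,|\psi|^2\sin\theta>0 .$$
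Since $R$ is bounded, $\psi=e^ER\to0$ as $s\to-\infty$. So $\operatorname{Im}(r_1\bar r_2)>0$. Thus $w_0$ maps the open unit disc into the upper half-plane, and by (12) it maps the exterior into the lower half-plane. By (13), all zeros of $W_0$ lie on the circle.

At such a zero $k$, the vectors $r(k)$ and $\sigma r(-k)$ are nonzero and parallel. So $r_1r_1^-$ or $r_2r_2^-$ is nonzero at $k$. If $k$ were a multiple zero of $W_0$, it would then be a multiple zero of $w_0+w_0^-$ or of $1/w_0+1/w_0^-$. This is impossible, because the imaginary part of each has a fixed sign in the disc.

### Step 5. Hirota's formula

Call the zeros $\pm k_1,\dots,\pm k_n$. Then $\psi^\sharp(k_j)=c_j\psi(k_j)$ with constants $c_j\ne0$.

By (12) and coprimality, $\lambda^n\overline{r(1/\bar\lambda)}$ is a constant multiple of $r(\lambda)$. Conjugating $\sigma r(-k_j)=c_jr(k_j)$ therefore gives $\bar c_j=(-1)^nc_j$. Since $\gamma_j$ is a product of $n-1$ imaginary numbers, $d_j:=c_j/(i\gamma_j)$ is real and nonzero.

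Form $f,g,\tau,\Psi$ with these parameters. Where $\tau\ne0$, Lemma 1 gives $\psi=\Lambda\Psi$, and $\Lambda$ is invertible because $W_0\not\equiv0$. By (6) and (12),
$$e^{2i\theta}=\frac{w(z,0)}{w(z,\infty)}=\Big(\frac\tau{\bar\tau}\Big)^2.$$
So $(\tau e^{-i\theta/2})^2$ is real everywhere. By analyticity, $\tau e^{-i\theta/2}$ is everywhere real or everywhere imaginary. Accordingly, $\tan(u/4)=g/f$ or $\tan(u/4)=-f/g$ wherever $\tau\neq0$.

Recall that $\tan(u/4)>0$. In the first case, (9) shows that all $d_j>0$, and so $u=U_n$.

In the second case, all $d_j<0$. Replacing each $d_j$ by $|d_j|$ gives $\tan(u/4)=f/g$. The further substitution
$$k_1\to-k_1,\qquad d_1\to1/d_1,\qquad d_l\to\alpha_{1l}d_l\quad(l\ge2)$$
inverts each $\alpha_{1l}$ and turns $(f,g)$ into $(g,f)/e_1$. So again $u$ is of the form $U_n$. This proves (A). ∎

## 5. Nondegeneracy: proof of (B)

From now on $u=U_n$. The next lemma serves for both (B) and (C).

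**Lemma 4.** Let $\nu\in\mathbb C\setminus\{0\}$ and $p\geq 0$. Let $a,b$ be polynomials in $\lambda$ of degree at most $2n$ whose coefficients are smooth in $z$ and $O((1+|z|)^p)$. Suppose that
$$\Omega=e^{E(\nu z,\lambda)}(\lambda a\,dz+b\,d\bar z)$$
is closed for every $\lambda\ne0$. Let $F(z,\lambda)$ be the integral of $\Omega$ from infinity to $z$ along a ray $z+\mathbb R_+\zeta$ with $\operatorname{Re}(\nu\lambda\zeta)<0$.

Then $F$ does not depend on $\zeta$, and $dF=\Omega$. Moreover $F=e^{E(\nu z,\lambda)}R$, where $R$ is a polynomial of the same kind as $a$ and $b$, with $R(z,0)=0$.

*Proof.* We have $\operatorname{Re}E(\nu z,\lambda)=\frac14(1+|\lambda|^{-2})\operatorname{Re}(\nu\lambda z)$. So $\Omega$ decays exponentially in the permitted directions, and Stokes' theorem gives the first two claims.

Locally in $\lambda$ we may keep $\zeta$ fixed, so $R$ is holomorphic in $\lambda\ne0$. Choosing $\zeta$ with $\nu\lambda\zeta<0$ gives
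$$|R|\le C(1+|z|)^p\,\frac{(1+|\lambda|)^{2n+1}}{|\lambda|+|\lambda|^{-1}} .$$
This is $O(|\lambda|)$ at $0$ and $O(|\lambda|^{2n})$ at infinity. Liouville's theorem finishes the proof. ∎

Let $\varphi$ be a Jacobi field of polynomial growth. Its gradient also has polynomial growth. Put $\Pi=P_1P_2$ and $\Phi=\Psi_1\Psi_2=e^{2E}\Pi$. Since $\Phi$ is a Jacobi field too, the form
$$\varphi\,\partial\Phi\,dz+\Phi\,\bar\partial\varphi\,d\bar z$$
is closed.

By (6), $\Pi=\kappa^2+\dots+\lambda^{2n}$. By the Lax pair, $\partial\Phi=\lambda e^{2E}\Gamma$, where $\Gamma=\frac14(e^{i\theta}P_1^2+e^{-i\theta}P_2^2)$ has leading term $\frac12\lambda^{2n}$. Lemma 4 with $\nu=2$ gives $R=\sum_{m=1}^{2n}R_m(z)\lambda^m$ with
$$\partial R+\frac\lambda2R=\lambda\Gamma\varphi,\qquad \bar\partial R+\frac1{2\lambda}R=\Pi\,\bar\partial\varphi .$$

We claim that the linear map $\varphi\mapsto R(0,\cdot)\in\mathbb C^{2n}$ is injective. Suppose $R(0,\cdot)=0$.

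- If $m\ge0$ were least with $\partial^m\varphi(0)\ne0$, repeated differentiation of the first equation would give $\partial^{m+1}R=\lambda\Gamma\,\partial^m\varphi$ at $z=0$. This has degree $2n+1$, which is impossible.
- If $m\ge1$ were least with $\bar\partial^m\varphi(0)\ne0$, the second equation would give $\bar\partial^mR=\Pi\,\bar\partial^m\varphi$ at $z=0$. This is nonzero at $\lambda=0$, which is also impossible.

So all pure derivatives of $\varphi$ vanish at $0$. The lowest Taylor term of a nonzero Jacobi field is harmonic, hence a combination of $z^m$ and $\bar z^m$. Thus $\varphi=0$. The Jacobi fields of polynomial growth therefore form a space of dimension at most $2n$.

Now vary the parameters, with $\delta k_j=i\varepsilon_jk_j$. The resulting Jacobi field
$$\delta U_n=2\sin\theta\;\delta\log(g/f)$$
grows at most linearly, and it is bounded if all $\varepsilon_j=0$, because the same is true of each $\delta\log e_S$. Along the ray in (9), $\sin\theta$ has a positive limit and
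$$\pm\,\delta\log(g/f)=-s\varepsilon_j+\delta\log d_j+\sum_{l\in S}\delta\log\alpha_{jl}+o(1).$$
So $\delta U_n$ is bounded only if all $\varepsilon_j=0$, and it vanishes only if in addition all $\delta d_j=0$. The $2n$ parameter derivatives are thus a basis, and (B) follows. ∎

## 6. The Morse index: proof of (C)

For $0<\beta<\pi$, let $\mathcal G_\beta$ be the complex vector space of solutions of (4) in $H^2(\mathbb R^2)$. We compute $\sum_\beta\dim\mathcal G_\beta$ in two ways.

**Proposition 5.** We have $\dim\mathcal G_\beta=\#\{j:W(e^{i\beta}k_j)=0\}$. Consequently
$$\sum_{0<\beta<\pi}\dim\mathcal G_\beta=n(n-1).$$

*Proof.* The second claim follows from the first. Indeed, for each ordered pair $j\ne l$ there is exactly one $\beta\in(0,\pi)$ with $e^{i\beta}k_j=\pm k_l$, and for $j=l$ there is none.

Put $q=e^{i\beta}$. The operator $\mathfrak a$ is pointwise invertible, since its eigenvalues are $(\pm q\pm1)/4$.

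*Lower bound.* Suppose $qk_j=\pm k_l$. Then $l\neq j$, so by (8) the nonzero matrix
$$Z_j=\Psi(qk_j)\Psi(k_j)^TJ$$
decays exponentially in all directions, together with its derivatives. Its diagonal part lies in $\mathcal G_\beta$.

By (3), $\mathfrak a^{-1}DZ_j=k_jZ_j$, and $\mathfrak a^{-1}D$ interchanges diagonal and off-diagonal matrices. Hence the diagonal part of $Z_j$ is nonzero and is an eigenvector of $(\mathfrak a^{-1}D)^2$ with eigenvalue $k_j^2$. These eigenvalues are distinct, so the diagonal parts are linearly independent.

*Upper bound.* Let $G\in\mathcal G_\beta$. By elliptic regularity, $G$ and its gradient are bounded. We shall solve
$$d\xi-\big(A(q\lambda)\,dz+B(q\lambda)\,d\bar z\big)\xi=\Theta,\qquad \Theta:=\lambda(\mathfrak aG)\Psi(\lambda)\,dz-(\bar\partial G)\Psi(\lambda)\,d\bar z. \tag{14}$$
The compatibility condition for (14) holds, because by (4)
$$(\bar D-\lambda^{-1}\mathfrak b)(\lambda\mathfrak aG)+(D-\lambda\mathfrak a)\bar\partial G=\partial\bar\partial G-\mathfrak{ba}G=0 .$$
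In other words, $\det(\chi,\Theta)$ is closed for every $q\lambda$-solution $\chi$.

Take $\chi_+=\Psi(q\lambda)$ and $\chi_-=\Psi^\sharp(q\lambda)$. Lemma 4, with $\nu=1\pm q$ and $p=0$, gives primitives $F_\pm$ of $\det(\chi_\pm,\Theta)$. By variation of constants,
$$\xi=\frac{F_+\chi_--F_-\chi_+}{W(q\lambda)}$$
solves (14) whenever $W(q\lambda)\neq0$. The numerator is $e^E$ times a polynomial of degree at most $3n$, with bounded coefficients and no constant term.

At a zero of $W(q\lambda)$ we have $\chi_-=c\chi_+$ for a constant $c$. Since $\operatorname{Re}(1\pm q)>0$, both $F_\pm$ can be computed along the same ray, of direction $-\bar\lambda$. So $F_-=cF_+$, and the numerator vanishes. The zeros of $W$ are simple, so
$$\xi=e^E\Xi,\qquad \deg\Xi\le n,\qquad \Xi(z,0)=0,$$
where $\Xi$ is a polynomial with bounded coefficients. By continuity, (14) holds for all $\lambda\ne0$.

The function $\xi^\sharp$ solves (14) with $\Psi$ replaced by $\Psi^\sharp$. By (6),
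$$\delta_j=\xi^\sharp(k_j)-c_j\xi(k_j)$$
is therefore a $qk_j$-solution. It is bounded on the line $\operatorname{Re}(k_jz)=0$. On that line, $\Psi(qk_j)$ tends to $0$ at one end and $\Psi^\sharp(qk_j)$ at the other. So the constant determinants of $\delta_j$ with these two solutions vanish. Hence $\delta_j=0$ if $W(qk_j)\ne0$, and otherwise $\delta_j$ is a constant multiple of $\Psi(qk_j)$.

It remains to see that the linear map $G\mapsto(\delta_j)_j$ is injective. If all $\delta_j=0$, then $\xi=0$ by Lemma 1, so $(\mathfrak aG)\Psi=0$ for all $\lambda$. The matrix $\mathfrak aG$ is off-diagonal, and both components of $P(z,\cdot)$ are nonzero polynomials. So $\mathfrak aG=0$, and $G=0$. ∎

**Proposition 6.** The Morse index of $U_n$ equals $\frac12\sum_{0<\beta<\pi}\dim\mathcal G_\beta$.

*Proof.* Put $L_a=-a\Delta+\cos u$. Substitute
$$t=\sin^2\tfrac\beta2,\qquad x_1=(G_1-G_2)\cos\tfrac\beta2,\qquad x_2=-(G_1+G_2)\sin\tfrac\beta2 .$$
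Then (4) becomes $\mathcal L_tx=0$, where
$$\mathcal L_t=\begin{pmatrix}L_a&\sin u\\ \sin u&-L_b\end{pmatrix},\qquad a=\frac1{1-t},\quad b=\frac1t,\quad 0<t<1 .$$
This operator is self-adjoint with domain $H^2\times H^2$, and it is increasing in $t$. We reduce it to a monotone family of matrices.

*(i) Two bounds.* Along any sequence $z_i\to\infty$, pass to a subsequence on which each $\operatorname{Re}(k_jz_i)$ has a limit in $[-\infty,\infty]$. At most one of these limits is finite. Keep the dominant terms of $f$ and $g$, as in (9). If the $j$-th limit is finite, the translates $u(\cdot+z_i)$ converge to $4\arctan(Ce^{\pm\operatorname{Re}(k_jz)})$ with $C>0$. If none is finite, they converge to $0$ or $2\pi$.

All these limits satisfy $|\nabla\theta|=\sin\theta$. So $V=\sin^2\theta-|\nabla\theta|^2$ tends to $0$ at infinity. By (1), $(L+V)\sin\theta=0$, and hence $L+V\ge0$. By Weyl's theorem, $L$ has no negative essential spectrum.

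The same limits show that $\cos u\ge\frac34$ outside a union of $n$ strips. On a strip, the one-dimensional Sobolev inequality gives $\int_{\rm strip}|\varphi|^2\le\varepsilon\|\varphi\|^2+C_\varepsilon\|\nabla\varphi\|^2$ for every $\varepsilon>0$. Hence $L_{b_0}\ge\frac12$ for some $b_0>1$.

*(ii) Reduction.* Let $\mathcal N$ be the negative spectral subspace of $L$, and put $K=(|L|-L)^{1/2}$. By (i), $K$ is compact. It has range in $\mathcal N$, it is injective on $\mathcal N$, and
$$L+K^2=|L|\ge\tfrac12K^2.$$
For every $s>1$, the operator $L_s+K^2$ has a positive lower bound. This is clear for $s\geq b_0$, and for $s<b_0$ it is a convex combination of $|L|$ and $L_{b_0}+K^2$.

The self-adjoint operator $T_t=\mathcal L_t+K^2\sigma$ satisfies
$$\operatorname{Re}\langle T_tx,\sigma x\rangle=\langle(L_a+K^2)x_1,x_1\rangle+\langle(L_b+K^2)x_2,x_2\rangle, \tag{15}$$
so it is invertible. Define
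$$M_t=\sigma-KT_t^{-1}K\qquad\text{on }\mathcal N\oplus\mathcal N .$$
The map $y\mapsto x=T_t^{-1}Ky$ is an isomorphism from $\ker M_t$ onto $\ker\mathcal L_t$, with inverse $x\mapsto\sigma Kx$. The family $M_t$ is smooth in norm. For any $y\neq0$, with $x=T_t^{-1}Ky$,
$$\frac d{dt}\langle M_ty,y\rangle=a^2\|\nabla x_1\|^2+b^2\|\nabla x_2\|^2>0 .$$

*(iii) Endpoints.* Fix $y$, put $x=T_t^{-1}Ky$, and let $t\to0$. The quantity (15) is at most $\|y\|\|Kx\|$ and at least $\frac12\|Kx\|^2$. So $\|Kx\|\le2\|y\|$ and
$$(a-1)\|\nabla x_1\|^2+\tfrac12\|x_2\|^2+(b-b_0)\|\nabla x_2\|^2\le2\|y\|^2 .$$
Thus $(a-1)\nabla x_1\to0$. Also $x_2\rightharpoonup0$, since any weak limit is an $L^2$ function with zero gradient.

The first row of $T_tx=Ky$ is
$$|L|x_1-(a-1)\Delta x_1+x_2\sin u=Ky_1 .$$
Pair it with the eigenfunctions of $L$ in $\mathcal N$, on which $|L|=\frac12K^2$. We obtain $Kx_1\rightharpoonup2y_1$, and therefore $M_ty\rightharpoonup-y$.

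By monotonicity and the bound on $Kx$, we have $0\le M_t+I\le4I$. Hence $\|(M_t+I)y\|^2\le4\langle(M_t+I)y,y\rangle\to0$. Moreover $JT_tJ^{-1}=-T_{1-t}$, and so $JM_tJ^{-1}=-M_{1-t}$. We conclude that, strongly,
$$M_t\to-I\quad(t\to0),\qquad M_t\to I\quad(t\to1).$$

*(iv) The space $\mathcal N$ is finite-dimensional.* The operator $M_t$ is a compact perturbation of $\sigma$. By Proposition 5 it is injective, hence invertible, for $t$ in some interval $(0,\varepsilon]$. There $M_t^{-1}$ has derivative $-M_t^{-1}M_t'M_t^{-1}\le0$, so
$$\langle M_\varepsilon^{-1}M_ty,M_ty\rangle\le\langle y,M_ty\rangle .$$
Letting $t\to0$ gives $M_\varepsilon^{-1}\le-I$, so $M_\varepsilon$ is negative. But its compression to $\mathcal N\oplus0$ is the identity minus a compact operator. Hence $\dim\mathcal N<\infty$.

*(v) Counting.* Each of the $2\dim\mathcal N$ ordered eigenvalues of $M_t$ is continuous and increases strictly from $-1$ to $1$. So each vanishes exactly once, and
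$$2\dim\mathcal N=\sum_{0<t<1}\dim\ker M_t=\sum_{0<\beta<\pi}\dim\mathcal G_\beta .$$
This proves the proposition. ∎

By Propositions 5 and 6, the index of $U_n$ is $n(n-1)/2$. This proves (C) and completes the proof of the Theorem. ∎

## References

- [CM] O. Chodosh, C. Mantoulidis, *The p-widths of a surface*, Publ. Math. IHÉS 137 (2023), 245–342.
- [D] E. Date, *On a direct method of constructing multi-soliton solutions*, Proc. Japan Acad. Ser. A 55 (1979).
- [FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.
- [GG] N. Ghoussoub, C. Gui, *On a conjecture of De Giorgi and some related problems*, Math. Ann. 311 (1998), 481–491.
- [GLW] C. Gui, Y. Liu, J. Wei, *On variational characterization of four-end solutions of the Allen–Cahn equation in the plane*, J. Funct. Anal. 271 (2016).
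- [HKS] L. Hauswirth, M. Kilian, M. U. Schmidt, *Finite type minimal annuli in $\mathbb S^2\times\mathbb R$*, arXiv:1210.5606.
- [Hi] R. Hirota, *Exact solution of the sine-Gordon equation for multiple collisions of solitons*, J. Phys. Soc. Japan 33 (1972), 1459–1463.
- [KLPW] M. Kowalczyk, Y. Liu, F. Pacard, J. Wei, *End-to-end construction for the Allen–Cahn equation in the plane*, Calc. Var. Partial Differential Equations 52 (2015).
- [LW] Y. Liu, J. Wei, *Classification of finite Morse index solutions to the elliptic sine-Gordon equation in the plane*, Rev. Mat. Iberoam. 38 (2022), 355–432; preprint arXiv:1806.06921.
- [M] C. Mantoulidis, *Allen–Cahn min-max on surfaces*, J. Differential Geom. 117 (2021); arXiv:1706.05946.
- [PS] U. Pinkall, I. Sterling, *On the classification of constant mean curvature tori*, Ann. of Math. 130 (1989), 407–451.
- [WW] K. Wang, J. Wei, *Finite Morse index implies finite ends*, Comm. Pure Appl. Math. 72 (2019); arXiv:1705.06831.
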